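\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ini}{in}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Universality of the tropical Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $k$ be $\bQ$ or $\bF_p$, and let $G^0(r,n)$ be the intersection of the Grassmannian with the
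dense torus of its Pl\"ucker space. Its tropicalisation $\cT(r,n)$ is the tropical Grassmannian of
Speyer and Sturmfels \cite{SS04}. It does not change when $k$ is extended. For $r=2$ it is the space
of phylogenetic trees, which is shellable \cite{TZ98}. For $r=3$, in characteristic zero, it has been
computed up to $n=8$ \cite{SS04},\cite{HJJS09},\cite{BBRS24}. For $n=6,7$ its link has the homology of a
bouquet of top dimensional spheres, and for $n\le 8$ all initial degenerations of $G^0(3,n)$ are smooth
\cite{Corey21},\cite{CL23}. For $n\ge 12$ some are singular \cite{CL}.

These results raise two questions. Is $\cT(r,n)$ always shellable, or at least Cohen--Macaulay?
And which schemes occur as initial degenerations of Grassmannians? The second question governs the
first, because near a point $w$ the set $\cT(r,n)$ is a translate of the tropicalisation of
$\ini_wG^0(r,n)$. We answer both.

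Let $Y\subset T$ and $Y'\subset T'$ be closed subschemes of split tori over $k$. We call $Y'$ a
\emph{stabilisation} of $Y$ if for some $e\ge0$ there is a closed embedding $T\times\bG_m^e\to T'$, given
by monomials with constant coefficients, which maps $Y\times\bG_m^e$ isomorphically onto $Y'$. Then
$\Trop Y'$ is linearly isomorphic to $\Trop Y\times\bR^e$, with the same multiplicities. A
\emph{complete intersection} is a closed subscheme of a split torus which has pure codimension $c$ and
is defined by $c$ equations, for some $c$. It need not be reduced or connected.

\begin{thm}\label{main}
Let $Y$ be a complete intersection over $k$, or more generally a non-empty initial degeneration of
one. There is an integer $n_0$ such that, whenever $r\ge3$ and $n-r\ge n_0$, some initial degeneration
of $G^0(r,n)$ is a stabilisation of $Y$.
\end{thm}

The variety $G^0(r,n)$ is itself a complete intersection: it is the graph of the minors of size at
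least two of an $r\times(n-r)$ matrix with invertible entries. So the theorem is a characterisation.
Up to stabilisation, the initial degenerations of Grassmannians are exactly those of complete
intersections, and all of them occur for $r=3$.

\begin{cor}\label{consequences}
Each of the following holds for all $r\ge3$, once $n-r$ is large enough in terms of the data in the
statement.
\begin{enumerate}
\item Let $\cA$ be a finite union of rational linear subspaces of the same dimension, or the Bergman
fan of a loopless matroid realisable over an extension of $k$, or a tropical Grassmannian
$\cT(r',n')$. Then the star of $\cT(r,n)$ at some point is linearly isomorphic to $\cA\times\bR^e$, for
some $e$.
\item Any given finitely generated abelian group is a direct summand of a local homology group of
$\cT(r,n)$ in degree $\dim\cT(r,n)-1$. In particular $\cT(r,n)$ is not Cohen--Macaulay over any field,
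and no fan structure on it is shellable.
\item $\cT(r,n)$ has no coarsest fan structure.
\item Any given positive integer is the multiplicity of a maximal cone of $\cT(r,n)$ whose initial
degeneration is geometrically irreducible.
\end{enumerate}
\end{cor}

The theorem belongs to the family of results which begins with Mn\"ev's \cite{Mnev88}. In the form
given to it by Lafforgue \cite{Lafforgue03} (see also \cite{LV13}), Mn\"ev's theorem realises an open
subset of $Y\times\bA^N$ as a space of point configurations. It has been used to find arbitrary
singularities in the boundary strata of Kapranov's Chow quotient \cite{Kapranov93},\cite{KT06} and in
realisation spaces of tropical fans \cite{KP11}. It gives no control over the tropicalisation, which
changes when a divisor is removed from $Y\times\bA^N$. In Theorem~\ref{main} nothing is removed from
$Y\times\bG_m^e$, and the embedding in the torus is preserved.

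Our bounds on $n$ are very large, and we say nothing about the shellability of small cases such as
$\cT(3,6)$. The conclusions about homology are local. We do not know whether the link of the lineality
space of $\cT(r,n)$ always has its rational homology in top degree; for the same question about other
varieties see \cite{Hacking08},\cite{HSWW26}.

\subsection{Strategy}

A perturbation argument reduces us to the case where $Y$ is an initial degeneration of the graph of
a polynomial map $a\mapsto g(a)$. By the Gel'fand--MacPherson correspondence \cite{GM82}, $G^0(3,n)$ is
the product of a torus and the moduli space of $n$ points in general position in $\bP^2$. As in the
proof of Mn\"ev's theorem, we use von Staudt's constructions to turn an arithmetic circuit for $g$
into a point configuration. We do not impose the required collinearities exactly. The corresponding
Pl\"ucker coordinates become coordinates on the moduli space, and we give them very large weights.

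The difficulty lies with all the other Pl\"ucker coordinates. Each is a unit on the moduli space, and
unless its initial form is a monomial it alters the degeneration. For instance, a partial sum of the
terms of $g$ would be such a unit. What helps is that a Pl\"ucker coordinate involves only three points,
and so at most six wires of the circuit. We use a circuit in which any six wires reveal nothing
beyond the inputs $a$ and the outputs $g(a)$. This idea comes from cryptography: it is the
\emph{private circuit} of Ishai, Sahai and Wagner \cite{ISW03}, in which values are split into random
summands. In Section~\ref{circuit} we prove the algebraic version that we need, with indeterminates in
place of random values. For suitable weights every Pl\"ucker coordinate then has a monomial leading
term, and the degeneration is $Y$ times a torus.

\section{Initial degenerations}\label{initial}

Let $X\subset T=\bG_m^N$ be a closed subscheme and $v\in\bZ^N$. The \emph{initial degeneration}
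$\ini_vX\subset T$ is the fibre over $\tau=0$ of the scheme-theoretic closure in $T\times\bA^1$ of the
family $\tau^{-v}\cdot X$, $\tau\ne0$. It is defined by the parts of lowest $v$-weight of the equations of
$X$, so it does not change when $v$ is multiplied by a positive integer.

We use the following facts, see \cite[Ch.~3]{MS15}. The set $\Trop X\subset\bR^N$ is the support of a
rational fan, whose integral points are the $v$ with $\ini_vX\ne\emptyset$. It has pure dimension $d$ if
$X$ does. Its star at $v$ is $\Trop(\ini_vX)$.

A stabilisation of a stabilisation is a stabilisation. If $X'$ is a stabilisation of $X$, then every
$\ini_vX$ has a stabilisation which is an initial degeneration of $X'$.

\subsection{Leading terms}

Let $K$ be a field containing $k$ and $f=(f_1,\dots,f_N)$ a tuple of non-zero elements of $K$. Write
$X_f=\Spec k[f_1^{\pm1},\dots,f_N^{\pm1}]\subset\bG_m^N$. For $v\in\bZ^N$ put $u_i=\tau^{-v_i}f_i$ and
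$$
R=k[\tau,u_1^{\pm1},\dots,u_N^{\pm1}]\subset K(\tau).
$$
Then $\ini_vX_f=\Spec R/\tau R$. Suppose this scheme is non-empty, so that $\tau$ is not a unit of $R$,
and let
$$
S=(1+\tau R)^{-1}R\subset K(\tau).
$$
We have $S/\tau S=R/\tau R$, and every element of $1+\tau S$ is a unit of $S$.

\begin{defn}
An element $h\in K$ has \emph{leading term} $cf^m$, where $c\in k^\times$ and $m\in\bZ^N$, if
$h\in cf^m(1+\tau S)$. Its \emph{weight} is then $\langle m,v\rangle$.
\end{defn}

The weight is the unique integer $b$ for which $\tau^{-b}h$ is a unit of $S$. Leading terms are
multiplicative. A leading term of weight $b$ is unaffected if we add to $h$ an element of
$K\cap\tau^{b+1}S$. In particular, a non-empty sum of elements with leading terms of distinct weights has
a leading term.

\begin{lem}\label{compare}
Let $f'$ be a second tuple of non-zero elements of $K$. Assume that each $f'_j$ has a leading term
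$c_jf^{m_j}$, and that the $m_j$ generate $\bZ^N$. Put $v'_j=\langle m_j,v\rangle$. Then
$\ini_{v'}X_{f'}$ is non-empty. Let $R'\subset S'$ be the rings attached to $(f',v')$. If every $u_i$ is
a unit of $S'$, then $\ini_{v'}X_{f'}$ is a stabilisation of $\ini_vX_f$.
\end{lem}

\begin{proof}
The elements $u'_j=\tau^{-v'_j}f'_j$ lie in $c_ju^{m_j}(1+\tau S)$, so they are units of $S$. Hence
$R'\subset S$. It follows that $\tau$ is not a unit of $R'$, and that $S'\subset S$. If the $u_i$ are units
of $S'$ then in the same way $S\subset S'$. Thus $R/\tau R=S/\tau S=R'/\tau R'$, and in this ring
$u'_j=c_ju^{m_j}$. The map of tori $u\mapsto(c_ju^{m_j})_j$ is a closed embedding because the $m_j$
generate $\bZ^N$.
\end{proof}

\begin{lem}\label{addpoint}
Every non-empty initial degeneration of $G^0(r,n)$ has a stabilisation which is an initial
degeneration of $G^0(r,n+1)$, and one which is an initial degeneration of $G^0(r+1,n+1)$.
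\end{lem}

\begin{proof}
Represent a point of $G^0(r,n)$ by an $r\times n$ matrix whose first $r$ columns form the identity
matrix. Its other maximal minors $p_I$ are the coordinates on the Pl\"ucker torus. Append a column of
indeterminates $x_1,\dots,x_r$. Let $f$ consist of the $p_I$ and the $x_i$, so that
$X_f=G^0(r,n)\times\bG_m^r$, and let $f'$ consist of the Pl\"ucker coordinates of the enlarged matrix.
Every $f_i$ occurs in $f'$ up to sign. The new minors have the form
$$
\sum_{i\le r,\ i\notin J}\pm\, x_i\,p_{J\cup\{i\}},\qquad |J|=r-1.
$$
Keep the given weights on the $p_I$, and give $x_i$ weight $iN$ with $N$ large. The terms of each sum then
have distinct weights, and Lemma~\ref{compare} gives the first assertion. The second follows from the
first, because the isomorphism $G^0(r,n)\cong G^0(n-r,n)$ permutes the Pl\"ucker coordinates up to sign.
\end{proof}

\subsection{Reduction to graphs}

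The \emph{graph} of non-zero Laurent polynomials $g_1,\dots,g_c$ in variables $y_1,\dots,y_m$ is the
variety $X_f\subset\bG_m^{m+c}$ with $f=(y,g(y))$. The next lemma is an instance of the stability of
regular sequences under small perturbations, cf. \cite{ST96}.

\begin{lem}\label{perturb}
Let $X=V(g_1,\dots,g_c)\subset\bG_m^m$ be a complete intersection of codimension $c$, and $\Gamma$ the graph
of $g_1,\dots,g_c$. For $v\in\bZ^m$ and $N\gg0$,
$$
\ini_{(v,N,\dots,N)}\Gamma=\ini_vX\times\bG_m^c.
$$
\end{lem}

\begin{proof}
Let $B=k[\tau,u_1^{\pm1},\dots,u_m^{\pm1},s_1^{\pm1},\dots,s_c^{\pm1}]$. Fix an integer $N_1$ such that
$G_j=\tau^{N_1}g_j(\tau^vu)$ lies in $B$ for all $j$. Put $M=N+N_1$ and $G'_j=G_j-\tau^Ms_j$. Let $J$ and
$J'$ be the saturations with respect to $\tau$ of the ideals $(G)$ and $(G')$. We have to prove that
$J+\tau B=J'+\tau B$.

Since $X$ is a complete intersection, the first Koszul homology module of $G_1,\dots,G_c$ vanishes
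after inverting $\tau$. Choose $e\ge0$ such that $\tau^e$ kills this module and $\tau^eJ\subset(G)$. This
choice is independent of $N$, and we assume $M>e$.

Let $h\in J$, and write $\tau^eh=\sum h_jG_j$. Then $h-\tau^{M-e}\sum h_js_j\in J'$. So
$J\subset J'+\tau B$.

Conversely let $h\in J'$, and write $\tau^bh=\sum h_jG'_j$ with $b\ge0$ minimal. If $b<M$ then
$h+\tau^{M-b}\sum h_js_j\in J$, so $h\in J+\tau B$. Suppose $b\ge M$. Then $\sum h_jG_j=\tau^Mq$ for some
$q\in J$, and we can write $\tau^eq=\sum q_jG_j$. The vector $(h_j-\tau^{M-e}q_j)_j$ is a syzygy of $G$.
So there is an alternating matrix $(\theta_{ji})$ over $B$ with
$$
\tau^eh_j=\tau^Mq_j+\sum_i\theta_{ji}G_i=\tau^Mq'_j+\sum_i\theta_{ji}G'_i,
\qquad q'_j=q_j+\sum_i\theta_{ji}s_i.
$$
Multiplying by $G'_j$ and summing gives $\tau^{b+e-M}h=\sum q'_jG'_j$. This contradicts the minimality of
$b$.
\end{proof}

\begin{defn}
A vector $v\in\bZ^N$ is \emph{spread} if its entries are positive and the monomials of degree at most
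two in $N$ variables have distinct $v$-weights.
\end{defn}

\begin{prop}\label{graph}
Let $Y$ be a non-empty initial degeneration of a complete intersection. Then $Y$ has a stabilisation
of the form $\ini_v\Gamma$, where $v$ is spread and $\Gamma$ is the graph of polynomials with integer
coefficients and no constant term.
\end{prop}

\begin{proof}
By Lemma~\ref{perturb} we may assume that $Y$ is an initial degeneration of the graph of
$g_1(y),\dots,g_c(y)$. After multiplying each $g_j$ by a monomial and a constant, we may assume that it is
a polynomial with integer coefficients. Take the product with $\bG_m$, with coordinate $t$ of weight one,
and make the monomial change of coordinates to
$$
t,\quad t^{N_1}y_1,\ \dots,\ t^{N_m}y_m,\quad t^{N_{m+1}}g_1,\ \dots,\ t^{N_{m+c}}g_c.
$$
Choose $N_1,N_2,\dots$ in turn so large that each coordinate has more than twice the weight of the
preceding one, and that each of the last $c$ coordinates is a polynomial without constant term in the
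first $m+1$. The weight of a non-constant monomial of degree at most two then determines its last
variable, and hence the monomial.
\end{proof}

\section{Construction of the circuit}\label{circuit}

\subsection{Circuits}

A \emph{circuit} is a finite sequence of \emph{wires}, each of which has a polynomial as its
\emph{value}. The first is the zero wire, with value $0$. Every other wire is either an \emph{input},
whose value is a new variable, or the output of a \emph{gate}. A gate takes two earlier wires
$\alpha,\beta$ and outputs $\alpha\beta$, $\alpha+\beta$ or $\alpha-\beta$. In the last two cases the gate is
\emph{additive}. We then require $\alpha\ne\beta$, we call $\beta$ the \emph{increment}, and we call the other
two wires of the gate its \emph{ends}.

For a set $Z$ of wires, let $\langle Z\rangle$ be the smallest set of wires with the following properties.
It contains $Z$ and the zero wire. If it contains both factors of a product gate, it contains the
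output. If it contains two of the three wires of an additive gate, it contains the third.

Two wires are \emph{$Z$-linked} if they are equal or are joined by a sequence of wires in which any two
consecutive ones are the ends of an additive gate with increment in $\langle Z\rangle$.

\subsection{Splitting}

To \emph{split} a wire $t$ into $L\ge2$ pieces, we introduce new inputs $t^1,\dots,t^{L-1}$ and form the
\emph{remainders}
$$
t_0=t,\qquad t_i=t_{i-1}-t^i\quad(1\le i\le L-1).
$$
The \emph{pieces} are $t^1,\dots,t^{L-1}$ and $t^L:=t_{L-1}$. Their values add up to the value of $t$.

\begin{lem}\label{split}
Suppose that $t^i\in\langle Z\rangle$ for all $i\ne i_0$. Then each remainder lies in $\langle Z\rangle$ or is
$Z$-linked to $t$. If also $t\in\langle Z\rangle$, then all remainders and all pieces lie in
$\langle Z\rangle$.
\end{lem}

\begin{proof}
For $i<i_0$ the wire $t_i$ is linked to $t$ by the gates with increments $t^1,\dots,t^i$. For $i\ge i_0$
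we have $t_i\in\langle Z\rangle$, by descending induction from $t_{L-1}=t^L$. If $t\in\langle Z\rangle$ then
so is every wire $Z$-linked to $t$, and hence every remainder. Finally $t^{i_0}$ is either the remainder
$t_{L-1}$ or the increment of a gate whose ends are remainders.
\end{proof}

\subsection{The circuit}

\begin{prop}\label{private}
Let $g_1,\dots,g_c\in k[a_1,\dots,a_m]$ be non-zero polynomials with integer coefficients and no constant
term. There is a circuit with inputs $a=(a_1,\dots,a_m)$ and further inputs $z$, and with $m+c$
\emph{public} wires, namely the inputs $a$ and wires with values $g_1(a),\dots,g_c(a)$, which has the
following property. For every set $W$ of at most six wires there is a set of wires $Z$ such that
\begin{enumerate}
\item the values of the wires of $Z$ at $a=0$ are algebraically independent elements of $k[z]$;
\item each wire of $W$ lies in $\langle Z\rangle$ or is $Z$-linked to a public wire.
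\end{enumerate}
\end{prop}

\begin{proof}
Let $D\ge1$ bound the degrees of the $g_j$, and put $L=6D+1$. Split each input $a_l$ into $L$ pieces
$a_l^1,\dots,a_l^L$. We call $a_l^i$ a \emph{share} of index $i$.

For each $g=g_j$ we now do the following. Substitute $a_l=\sum_ia_l^i$ and expand, repeating terms as
necessary, to get
$$
g(a)=\sum_{\nu=1}^M\sigma_\nu y_\nu,
$$
where $\sigma_\nu=\pm1$ and $y_\nu$ is a product of at least one and at most $D$ shares. Compute each $y_\nu$
by its own sequence of product gates, and split it into seven pieces $y_\nu^1,\dots,y_\nu^7$. The wires
created in computing and splitting $y_\nu$ form \emph{column} $\nu$. For $1\le\rho\le7$, \emph{row} $\rho$
consists of the wires
$$
s_\nu^\rho=s_{\nu-1}^\rho+\sigma_\nu y_\nu^\rho\qquad(1\le\nu\le M),
$$
where $s_0^\rho$ is the zero wire. Finally form
$$
o_\rho=o_{\rho-1}+s_M^\rho\qquad(1\le\rho\le7),
$$
where $o_0$ is the zero wire and $s^\rho_M$ is the increment. The wire $o_7$ has value $g(a)$, and we declare
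it public. The inputs $z$ are those introduced by the splittings.

Let $W$ be given. Choose $\rho_0\in\{1,\dots,7\}$ such that $W$ does not meet row $\rho_0$ for any $g_j$.
Choose $i_0\in\{1,\dots,L\}$ such that $W$ contains no share of index $i_0$, and meets no column whose
product $y_\nu$ involves a share of index $i_0$. This is possible because each wire of $W$ excludes at most
$D$ indices. Let $Z$ consist of all shares of index different from $i_0$ and all pieces $y_\nu^\rho$ with
$\rho\ne\rho_0$.

The number of wires in $Z$ equals the number of inputs $z$. At $a=0$ the missing shares are
$a_l^{i_0}=-\sum_{i\ne i_0}a_l^i$, and the missing pieces are
$y_\nu^{\rho_0}=y_\nu-\sum_{\rho\ne\rho_0}y_\nu^\rho$. Every input $z$ is a share or a piece of some $y_\nu$, so the
values of $Z$ at $a=0$ generate $k[z]$. This proves (1).

For (2), consider a wire of $W$ other than the zero wire. If it is a share, it lies in $Z$. If it is a
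remainder in the splitting of $a_l$, Lemma~\ref{split} applies. If it is in column $\nu$, then all factors
of $y_\nu$ lie in $Z$. So the partial products and $y_\nu$ lie in $\langle Z\rangle$, and by
Lemma~\ref{split} so does the whole column. Every row $\rho\ne\rho_0$ is contained in $\langle Z\rangle$.
It follows that $o_\rho\in\langle Z\rangle$ for $\rho<\rho_0$, and that $o_\rho$ is $Z$-linked to $o_7$ for
$\rho\ge\rho_0$. This accounts for all wires of $W$.
\end{proof}

\section{Construction of the configuration}\label{configuration}

\subsection{Coordinates on the moduli space}

Consider a $3\times n$ matrix whose columns are
$$
O=(1,0,0),\quad E=(0,1,0),\quad E'=(0,0,1),\quad U=(1,1,1),\quad V=(\delta,1,\delta'),
$$
together with $n-5$ further points $q=(1,\xi_q,\eta_q)$. Let $P$ be the polynomial ring over $k$ in the
$2(n-4)$ \emph{coordinates} $\delta,\delta',\xi_q,\eta_q$, and $K$ its fraction field. We write $[qq'q'']$ for
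the minor formed by three columns. All minors are non-zero in $P$.

The four minors formed from $O,E,E',U$, the minor $[OE'V]$, and the minors $[EE'q]$ are equal to $\pm1$.
Let $p$ be the tuple of all the other minors.

\begin{lem}\label{GM}
$G^0(3,n)$ is a stabilisation of $X_p$.
\end{lem}

\begin{proof}
This is the Gel'fand--MacPherson correspondence in coordinates. The torus $H=\bG_m^n/\bG_m$ scales the
columns. Write $\chi_q$ for the scaling factor of $q$. The ratios to $[OEE']$ of the other $n-1$ Pl\"ucker
coordinates just listed transform by the characters
$$
\chi_U/\chi_O,\quad\chi_U/\chi_E,\quad\chi_U/\chi_{E'},\quad\chi_V/\chi_E,\quad\chi_q/\chi_O.
$$
These form a basis of the character group of $H$. So the action of $H$ identifies the Pl\"ucker torus with
$T'\times H$, where $T'$ is the locus on which these ratios take the same values as for our matrix. It
identifies $G^0(3,n)$ with $(G^0(3,n)\cap T')\times H$. The intersection $G^0(3,n)\cap T'$ is the space of
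matrices of the above form with all minors invertible, which is $X_p$.
\end{proof}

Up to sign, the following are minors:
$$
\begin{array}{lll}
\delta=\pm[EE'V],&\delta'=\pm[OEV],&\delta'-1=\pm[OUV],\\[2pt]
\xi_q-\xi_{q'}=\pm[E'qq'],\quad&\eta_q-\eta_{q'}=\pm[Eqq'],\quad&\eta_q-\xi_q=\pm[OUq].
\end{array}
$$
Here we allow $q'=O$ and $q'=U$, with $(\xi,\eta)$ equal to $(0,0)$ and $(1,1)$ respectively. In particular
every coordinate is a minor up to sign.

\subsection{Von Staudt constructions with errors}

Fix a circuit. The points $q$ will be one point for each non-zero wire and two auxiliary points for each
gate. We write $(\xi_s,\eta_s)$ for the coordinates of the point of a wire $s$. To the zero wire we attach
the point $O$.

We single out certain minors, which we call the \emph{errors}. They are $\delta$, $\delta'-1$, the differences
$\eta_s-\xi_s$ for the non-zero wires $s$, and five more for each gate. To define these, write the relation
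imposed by the gate as $\alpha\beta=\gamma$, or as $\alpha+\beta=\gamma$ with $\beta$ the increment. (For a
subtraction the output is thus $\alpha$.) Let $q,q'$ be the auxiliary points of the gate. Its errors are
$$
\eta_q-\eta_\alpha,\qquad\xi_{q'}-\xi_\beta,\qquad\eta_{q'}-\eta_\gamma,
$$
together with $\xi_q-1$ and
\begin{equation}\label{product}
[Oqq']=\xi_q\eta_{q'}-\xi_{q'}\eta_q
\end{equation}
for a product gate, or $\xi_q$ and
\begin{equation}\label{sum}
[Vqq']=(1-\delta\xi_{q'})\,\eta_q+\delta'(\xi_{q'}-\xi_q)-(1-\delta\xi_q)\,\eta_{q'}
\end{equation}
for an additive gate. Let $\eps$ be the tuple of all errors. For each input $s$ we identify $\xi_s$ with
the variable which is the value of $s$, and we write $x$ for the tuple of these variables.

When all errors vanish, (\ref{product}) and (\ref{sum}) become $\xi_\alpha\xi_\beta=\xi_\gamma$ and
$\xi_\alpha+\xi_\beta=\xi_\gamma$. Hence $P/(\eps)=k[x]$, and
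\begin{equation}\label{value}
\xi_s\equiv\text{the value of }s\pmod{(\eps)P}
\end{equation}
for every wire $s$. We will also use the following direct consequence of the definitions.
\begin{quote}
$(*)$ \ Every coordinate differs by a sum of errors from $0$, from $1$, or from $\xi_s$ for some wire $s$.
\end{quote}

For a set $Z$ of wires write $\xi_Z=(\xi_s)_{s\in Z}$. Let $\Lambda_Z\subset K$ be the localisation of the
subring $k[\xi_Z,\eps]$ at the multiplicative set $1+(\eps)k[\xi_Z,\eps]$. This set does not contain $0$,
because $(\eps)P\ne P$. Every element of $1+(\eps)\Lambda_Z$ is a unit of $\Lambda_Z$.

\begin{lem}\label{solve}
If $s\in\langle Z\rangle$ then $\xi_s\in\Lambda_Z$. If $s$ is $Z$-linked to $t$ then
$\xi_s\in\Lambda_Z+\Lambda_Z\,\xi_t$.
\end{lem}

\begin{proof}
At a gate, $\eta_q,\xi_{q'},\eta_{q'}$ differ from $\xi_\alpha,\xi_\beta,\xi_\gamma$ by sums of errors. Also
$\xi_q,\delta,\delta'$ and the left hand side of (\ref{product}) or (\ref{sum}) lie in $k[\eps]$.

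Equation (\ref{product}) can be solved for $\eta_{q'}$, whose coefficient $\xi_q$ is $1$ plus an error.
Equation (\ref{sum}) has degree one in each of $\eta_q,\xi_{q'},\eta_{q'}$, with coefficients
$$
1-\delta\xi_{q'},\qquad\delta'-\delta\eta_q,\qquad-(1-\delta\xi_q).
$$
If two of these three coordinates lie in $\Lambda_Z$, then the coefficient of the third is a unit of
$\Lambda_Z$, so the third lies in $\Lambda_Z$ too. This proves the first assertion.

If the increment lies in $\langle Z\rangle$, then $\xi_{q'}\in\Lambda_Z$. So (\ref{sum}) is an affine linear
relation over $\Lambda_Z$ between $\eta_q$ and $\eta_{q'}$, in which both have unit coefficients. This proves
the second assertion.
\end{proof}

\begin{cor}\label{independent}
The elements of $x$ and $\eps$ are algebraically independent over $k$, and $P$ is contained in the
localisation of $k[x,\eps]$ at $1+(\eps)$.
\end{cor}

\begin{proof}
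If $Z$ is the set of inputs then $\langle Z\rangle$ contains every wire. So the inclusion follows from
Lemma~\ref{solve} and $(*)$, and $K=k(x,\eps)$. If there are $I$ inputs and $G$ gates, then there are
$2+2I+6G$ coordinates and $2+I+6G$ errors. So the number of elements of $x$ and $\eps$ is the transcendence
degree of $K$.
\end{proof}

\subsection{Expansion of the minors}

Now take the circuit of Proposition~\ref{private}, so that $x=(a,z)$. Let $\tilde g_j\in P$ be the
coordinate $\xi_s$ of the public wire $s$ with value $g_j(a)$. Write $F=(a,\tilde g)$.

\begin{prop}\label{expansion}
For every minor $\Delta$ there is an identity
\begin{equation}\label{expand}
h\,\Delta=\sum_{(\mu,\kappa)}C_{\mu\kappa}\,\eps^\mu F^\kappa
\end{equation}
with the following properties. We have $h\in1+(\eps)P$. The sum is over a finite non-empty set of pairs of
non-negative exponent vectors, with $|\kappa|\le2$. Each $C_{\mu\kappa}$ is an element of $P$ whose image
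$\overline C_{\mu\kappa}$ in $P/(a,\eps)=k[z]$ is non-zero.
\end{prop}

\begin{proof}
The minor $\Delta$ is a polynomial of degree at most two in at most six of the coordinates $\xi_q,\eta_q$,
with coefficients in $k[\delta,\delta']$. By $(*)$ it is a polynomial of degree at most two in $\xi_W$, with
coefficients in $k[\eps]$, for a set $W$ of at most six wires. Choose $Z$ as in
Proposition~\ref{private}. By part (2) of that proposition and Lemma~\ref{solve}, $\Delta$ is a polynomial
of degree at most two in $F$ with coefficients in $\Lambda_Z$.

Clear denominators and collect terms. We obtain (\ref{expand}), where each $C_{\mu\kappa}$ is a non-zero
polynomial over $k$ evaluated at $\xi_Z$. By (\ref{value}), $\overline C_{\mu\kappa}$ is the same polynomial
evaluated at the values of the wires of $Z$ at $a=0$. It is non-zero by part (1) of
Proposition~\ref{private}. The sum is non-empty because $h\Delta\ne0$.
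\end{proof}

\section{Choice of weights}\label{weights}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{graph} we may assume that $Y=\ini_v\Gamma$, where $v$ is spread and $\Gamma$ is the graph
of polynomials $g_1(a),\dots,g_c(a)$ with integer coefficients and no constant term. Form the circuit and
the configuration of Sections~\ref{circuit} and~\ref{configuration}. By Lemmas~\ref{GM}
and~\ref{addpoint}, it is enough to find an initial degeneration of $X_p$ which is a stabilisation of $Y$.

Consider the tuple
$$
f=(a,\ g(a),\ z,\ \eps)
$$
of elements of $K$. By Corollary~\ref{independent}, $X_f$ is the product of $\Gamma$ and a torus. Fix an
expansion (\ref{expand}) for each minor. We choose positive integer weights on $f$ in three steps.
\begin{enumerate}
\item Choose weights on $z$ for which each of the finitely many polynomials $\overline C_{\mu\kappa}$ has a
unique term of lowest weight. Let $B_1$ be an upper bound for the weights of these terms.
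\item Give $(a,g(a))$ the weights $\lambda v$, where $\lambda>B_1$. Put $B_2=B_1+2\lambda\max_iv_i$.
\item Give the errors weights which are positive multiples of $B_2+1$, in such a way that the finitely
many monomials $\eps^\mu$ in the expansions have distinct weights.
\end{enumerate}
The initial degeneration of $X_f$ for these weights is the product of $Y$ and a torus. In particular it is
non-empty. Let $R\subset S$ be the corresponding rings. We check the hypotheses of Lemma~\ref{compare} with
$f'=p$.

Since the weights are positive, $k[x,\eps]\subset R$ and the errors lie in $\tau R$. So $P\subset S$ by
Corollary~\ref{independent}. It follows that
\begin{equation}\label{small}
(\eps)P\subset\tau^{B_2+1}S,\qquad(a,\eps)P\subset\tau^{B_1+1}S.
\end{equation}
By (\ref{value}) and (\ref{small}), $\tilde g_j$ has leading term $g_j(a)$, which is an entry of $f$. By
(\ref{small}) again, $h$ has leading term $1$, and $C_{\mu\kappa}$ has as leading term the lowest term of
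$\overline C_{\mu\kappa}$, whose weight lies between $0$ and $B_1$. So every summand in (\ref{expand}) has a
leading term, of non-negative weight.

These weights are distinct. Indeed, the weight of $C_{\mu\kappa}F^\kappa$ lies between $0$ and $B_2$, so the
weight of a summand determines that of $\eps^\mu$, and hence $\mu$. Since the weight of $F^\kappa$ is a multiple
of $\lambda>B_1$, it is determined as well, and it determines $\kappa$ because $v$ is spread. We conclude that
every minor has a leading term, of non-negative weight.

The elements of $a,\tilde g,z,\eps$ are entries of $p$ up to sign. For these we take as leading terms the
corresponding entries of $f$, with the same signs. Then the exponents of the leading terms generate the
lattice. Let $w$ be the vector of weights of the entries of $p$, and let $R'\subset S'$ be the rings
attached to $(p,w)$.

It remains to show that each entry of $f$, divided by $\tau$ to the power of its weight, is a unit of $S'$.
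This is clear for $a$, $z$ and $\eps$. Every coordinate is, up to sign, an entry of $p$ of non-negative
weight, so $P\subset R'$. Therefore
$$
g_j(a)-\tilde g_j\in(\eps)P\subset\tau^{B_2+1}R'.
$$
The weight of $\tilde g_j$ is at most $B_2$. So $g_j(a)\in\tilde g_j(1+\tau R')$, which gives the assertion
for $g_j(a)$. By Lemma~\ref{compare}, $\ini_wX_p$ is a stabilisation of the product of $Y$ and a torus,
and hence of $Y$.
\end{proof}

\section{Examples}\label{examples}

By Theorem~\ref{main}, the tropicalisation of any complete intersection over $k$ is, up to a linear
factor, a star of $\cT(r,n)$ for $r\ge3$ and $n-r$ large. We first enlarge the supply of such fans.

\begin{lem}\label{union}
Let $T$ be a split torus. For $1\le i\le l$, let $X_i$ be a complete intersection of codimension $c$ in $T$,
defined over a finite extension $k_i$ of $k$. There is a complete intersection $X\subset\bG_m\times T$ over
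$k$ with $\Trop X=\{0\}\times\bigcup_i\Trop X_i$.
\end{lem}

\begin{proof}
After enlarging the $k_i$ we may assume that their degrees over $k$ are distinct and greater than one.
Write $k_i=k[s]/(\phi_i)$. The $\phi_i$ are pairwise coprime and prime to $s$. Let
$g_{i1},\dots,g_{ic}$ be equations for $X_i$. By the Chinese remainder theorem there are
$g_1,\dots,g_c\in k[s]\otimes k[T]$ with $g_j\equiv g_{ij}$ modulo $\phi_i$ for all $i,j$. The subscheme
$$
X=V(\phi_1\cdots\phi_l,\ g_1,\dots,g_c)\subset\bG_m\times T
$$
has pure codimension $c+1$. Over an algebraic closure of $k$ it is the disjoint union of the Galois
conjugates of the $X_i$, placed over the roots of the $\phi_i$. Conjugate subschemes have the same
tropicalisation.
\end{proof}

For example, over $\bQ$ the equations
$$
s^2=1,\qquad(1+s)y_1+(1-s)y_3=2,\qquad(1+s)y_2+(1-s)y_4=2
$$
define two disjoint translates of subtori in $\bG_m^5$. The tropicalisation is the union of two planes
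which meet only at the origin.

\begin{proof}[Proof of Corollary~\ref{consequences}]
Write $\cT=\cT(r,n)$ and $d=\dim\cT$.

(1) A rational linear subspace is the tropicalisation of a subtorus, which is a complete intersection. So
Lemma~\ref{union} applies to a union of subspaces of the same dimension. A matroid realisable over an
extension of $k$ is realisable over a finite extension, by the Nullstellensatz. Its Bergman fan is the
tropicalisation of a linear space \cite[Ch.~4]{MS15}, and Lemma~\ref{union} applies again. Finally
$G^0(r',n')$ is a complete intersection. In each case we conclude by Theorem~\ref{main}.

(2) Choose a finite pure two dimensional simplicial complex $\Theta$ whose first homology is the given
group, and let $N$ be its number of vertices. Let $\cA\subset\bR^N$ be the set of vectors whose support is a
face of $\Theta$. It is a union of three dimensional coordinate subspaces. The map
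$(x_i)\mapsto(|x_i|)/\sum_j|x_j|$ is a retraction of $\cA\setminus\{0\}$ onto $\Theta$. By (1) the star of $\cT$
at some point $w$ is $\cA\times\bR^e$, where $d=e+3$. Hence
$$
H_{d-1}(\cT,\cT\setminus\{w\})\cong H_2(\cA,\cA\setminus\{0\})\cong H_1(\cA\setminus\{0\}),
$$
and this group has $H_1(\Theta)$ as a direct summand. Taking the group to be $\bZ$, we see that $\cT$ has
local homology below the top degree with coefficients in any field. A Cohen--Macaulay complex has local
homology only in the top degree, and a shellable complex is Cohen--Macaulay, see
\cite[Sec.~11]{Bjorner95}.

(3) The obstruction is the one in the example of Sturmfels and Tevelev \cite{ST08}. Call a point
$x\ne0$ of $\cT$ \emph{regular} if $\cT$ agrees with a linear space near $x$. We claim that a regular point
lies in the interior of a maximal cone for some fan structure. Choose a small rational simplicial cone
$\sigma$ of dimension $d$, whose non-zero points are regular, with $x$ in its interior. Choose a simplicial
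fan structure on $\cT$ in which $\sigma$ is a union of cones. Replace the cones inside $\sigma$ by the cones
joining a general rational ray in the interior of $\sigma$ to the cones in its boundary. Then $x$ is interior
to one of the new maximal cones.

Suppose that $\Sigma$ is a fan structure on $\cT$ which is refined by all others. By the claim, every regular
point is interior to a maximal cone of $\Sigma$. By (1) there is a point $w$ with star
$(\Pi_1\cup\Pi_2)\times\bR^e$, where $\Pi_1,\Pi_2$ are planes meeting only at the origin. A small punctured
disc about $w$ in the direction of $\Pi_1$ is connected and consists of regular points. So it lies in the
interior of a single maximal cone of $\Sigma$. By convexity $w$ lies in the interior of that cone too. Then
the star at $w$ is a linear space, a contradiction.

(4) Apply Theorem~\ref{main} to $Y=V((y-1)^b)\subset\bG_m$, where $b$ is the given integer. We obtain an
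initial degeneration which is supported on a translate of a subtorus and has length $b$ at its generic
point. It is invariant under that subtorus, so it is also the initial degeneration at all nearby points
of $\cT$. A maximal cone through such a point has multiplicity $b$.
\end{proof}

\end{document}
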